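\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
\boldmath
\Large\bf
Sum-Rule Analysis of Power Corrections\\ in $\bar B\to D^{**}\pi$ Decays
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.5cm}
\begin{abstract}
\noindent
The $1/m_Q$ corrections to the decays $\bar B\to D_1\pi$ and $\bar B\to
D_2^*\pi$ involve subleading Isgur--Wise functions, which so far have
been modelled or fitted to data. It is shown that these functions, and
the shape of the leading one, are fixed by two mass parameters, up to
remainders bounded by the spread of the p-wave excitation energies in
the heavy-quark sum rules. If this spread vanishes, so do the
chromomagnetic corrections. The ratio
$R=\Gamma(D_2^*\pi)/\Gamma(D_1\pi)$ is then calculable at order $1/m_Q$,
with the result $R\approx 0.6$. For arbitrary spread, Lorentz symmetry
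gives a sharper bound on the one current correction that enters $R$.
With central values of the inputs, the observed p- and d-wave gaps, and
chromomagnetic terms neglected, we find $0.46<R<0.73$. This replaces the
earlier estimate $R\approx 0.35$.
\end{abstract}

\vfill
\noindent
\end{titlepage}

\section{Introduction}

The decays of $B$ mesons into a pion and one of the narrow p-wave charm
mesons $D_1$ and $D_2^*$ (collectively called $D^{**}$) have by now been
seen in both charge modes. For $B^-$ mesons, the Belle Collaboration
finds \cite{Belle}
\begin{align}
 {\rm B}(B^-\to D_1^0\pi^-)\times{\rm B}(D_1^0\to D^{*+}\pi^-)
 &=(6.8\pm1.5)\times10^{-4}\,,\nonumber\\
 {\rm B}(B^-\to D_2^{*0}\pi^-)\times{\rm B}(D_2^{*0}\to D^{*+}\pi^-)
 &=(1.8\pm0.5)\times10^{-4}\,,\nonumber\\
 {\rm B}(B^-\to D_2^{*0}\pi^-)\times{\rm B}(D_2^{*0}\to D^{+}\pi^-)
 &=(3.4\pm0.8)\times10^{-4}\,.
\label{dat1}
\end{align}
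For the neutral and the semileptonic modes we use the averages of
Ref.~\cite{BL}, which are corrected for unobserved $D^{**}$ decays:
\begin{align}
 {\rm B}(\bar B^0\to D_1^+\pi^-)&=(7.5\pm1.6)\times10^{-4}\,,\nonumber\\
 {\rm B}(\bar B^0\to D_2^{*+}\pi^-)&=(5.9\pm1.3)\times10^{-4}\,,\nonumber\\
 {\rm B}(B^-\to D_1^0\,\ell^-\bar\nu)&=(0.67\pm0.05)\%\,,\nonumber\\
 {\rm B}(B^-\to D_2^{*0}\,\ell^-\bar\nu)&=(0.30\pm0.04)\%\,.
\label{dat2}
\end{align}
The two charm mesons form the doublet with $j^P=\frac32^+$, and in the
heavy-quark limit they would be produced with a pion at equal rates. The
ratio
\begin{equation}
 R=\frac{\Gamma(\bar B\to D_2^*\pi^-)}{\Gamma(\bar B\to D_1\pi^-)}
\end{equation}
is therefore a measure of power corrections. For neutral $B$ mesons the
data give $R=0.79\pm0.24$. For charged ones, Belle quotes
$R=0.77\pm0.15$ assuming two-body $D^{**}$ decays. This becomes
$0.49\pm0.12$ when three-body $D_1$ decays are included as in
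Ref.~\cite{BL}.

The aim of this letter is to calculate $R$. Neubert obtained $R\approx
0.35$, and hence ${\rm B}(B^-\to D_2^{*0}\pi^-)\approx4\times10^{-4}$, by
keeping only the $1/m_c$ correction that survives at zero recoil
\cite{Neub}. The complete first-order form factors of Leibovich, Ligeti,
Stewart and Wise \cite{LLSW} contain, besides the leading function
$\tau(w)$, two current corrections $\tau_{1,2}$ and three chromomagnetic
functions $\eta_{1,2,3}$. Dimensional estimates of $\tau_{1,2}$ allow $R$
to lie anywhere between 0 and 1.5. These two functions have since been
estimated with QCD sum rules \cite{HLD}, and they have been fitted to
data, with the hadronic rates as input \cite{BL}. Light-cone sum rules
have recently been applied to the two mesons separately \cite{LCSR}.

We show that the exact heavy-quark sum rules contain much more
information on these functions than has been used. They fix $\tau_1$,
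$\tau_2$ and the shape of $\tau$ up to remainders obeying the inequality
(\ref{main}) below. The combination that enters $R$ obeys the stronger
inequality (\ref{bound}). The parameter controlling the remainders is a
variance of excitation energies. Setting it to zero is in the spirit of
the lowest-state saturation used for inclusive matrix elements
\cite{LLSA} and of Uraltsev's ``BPS'' limit \cite{BPS}.

The link between hadronic and semileptonic decays is Bjorken's relation
\cite{Bj89}, which follows from QCD factorization at leading power
\cite{BBNS}. For a massless pion it reads
\begin{equation}
 \Gamma(\bar B^0\to D^{**+}\pi^-)
 =\frac{3\pi^2f_\pi^2\,|V_{ud}|^2\,|a_1|^2}{M_BM_{D^{**}}}\,
 \frac{{\rm d}\Gamma(\bar B\to D^{**}\ell^-\bar\nu)}{{\rm d}w}
 \bigg|_{w_0}\,.
\label{Bj}
\end{equation}
Here $w=v\cdot v'$ is the product of the meson velocities,
$w_0=(1+r^2)/2r$ with $r=M_{D^{**}}/M_B$, and $a_1$ is close to unity. We
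take the same $a_1$ for both mesons and neglect power corrections to
factorization.

\boldmath
\section{Hadronic decay amplitudes for $\bar B\to D^{**}\pi$}
\unboldmath

We follow the conventions of Ref.~\cite{LLSW}. Thus
$\varepsilon_Q=1/2m_Q$, the function $\tau$ equals $\sqrt3\,\tau_{3/2}$,
and $\bar\Lambda$ and $\bar\Lambda'$ are the energies of the light
degrees of freedom in the ground state and in the $\frac32^+$ doublet. A
hat denotes division by $\tau$. We also define
\begin{equation}
 \Delta=\bar\Lambda'-\bar\Lambda\,,\qquad
 t=\sqrt{\frac{w-1}{w+1}}\,,\qquad
 \tau_b=(\bar\Lambda'+\bar\Lambda)\,\tau-(2w+1)\,\tau_1-\tau_2\,.
\end{equation}
At maximum recoil $t=(1-r)/(1+r)$, and
\begin{equation}
 \frac{{\rm d}\Gamma}{{\rm d}w}\bigg|_{w_0}
 =\frac{\Gamma_0}{12}\,\frac{(1-r)^5(1+r)^7}{r^2}\,\tau^2(w_0)\,K_J^2\,,
 \qquad \Gamma_0=\frac{G_F^2|V_{cb}|^2M_B^5}{192\pi^3}\,,
\label{endpoint}
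\end{equation}
where $J$ is the spin of the charm meson. Inserting the form factors of
Eqs.~(2.20) and (2.21) of Ref.~\cite{LLSW} into the helicity-zero
amplitudes, one finds
\begin{align}
 K_1&=0.95+\varepsilon_c\,\frac{\Delta}{t}
 +(\varepsilon_c-\varepsilon_b)\,t\,\hat\tau_b
 +\varepsilon_c\big[6\hat\eta_1+2(w-1)\hat\eta_2-\hat\eta_3\big]\,,
 \nonumber\\
 K_2&=0.90+\varepsilon_c\,t\,(\bar\Lambda'+\bar\Lambda)
 -(\varepsilon_c+\varepsilon_b)\,t\,\hat\tau_b
 -\varepsilon_c\big[2\hat\eta_1+2(w-1)\hat\eta_2-\hat\eta_3\big]\,.
\label{K}
\end{align}
The first terms equal 1 at tree level. The values shown include the
short-distance corrections given in Ref.~\cite{Neub}. Insertions of the
kinetic operator and of the $b$-quark chromomagnetic operator are common
to both mesons and have been absorbed into $\tau$. The estimate $R\approx
0.35$ leaves $K_2$ without a $1/m_c$ correction, which amounts to
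choosing $\hat\tau_b=\bar\Lambda'+\bar\Lambda$.

Of the two current corrections, only $\tau_b$ appears in (\ref{K}). The
reason can be seen without expanding in $1/m_c$. Let $h_v$ be the static
$b$-quark field, $c$ the full charm field, and $\bar c_\pm=\bar
c\,(1\pm\slashed v')/2$. Between the $B$ meson and a charm meson of mass
$M$, translation invariance and the Dirac equation give
\begin{equation}
 \langle\bar c\,i\slashed D\,\Gamma h_v\rangle
 =\langle\bar c\,(m_c+\bar\Lambda\slashed v-M\slashed v')\,\Gamma
 h_v\rangle\,.
\end{equation}
We take $\Gamma=1$ for $D_1$ and $\Gamma=\gamma_5$ for $D_2^*$, and solve
for $\langle\bar c_-\Gamma h_v\rangle$. The hadronic amplitude is
proportional to $\langle\bar c\,(M_B\slashed v-M\slashed v')\Gamma
h_v\rangle$. Normalizing it to the contribution of $\bar c_+$, we obtain
at tree level
\begin{equation}
 K_1=1+\frac{M-m_c-\bar\Lambda+y_1}{t\,(M+m_c+\bar\Lambda)}\,,\qquad
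 K_2=1+t\,\frac{M-m_c+\bar\Lambda+y_2}{M+m_c-\bar\Lambda}\,,
\label{Kexact}
\end{equation}
where $y_J=\langle\bar c\,i\slashed D\,\Gamma h_v\rangle/\langle\bar
c_+\Gamma h_v\rangle$. Thus, to all orders in $1/m_c$, the current
corrections are governed by the single operator $i\slashed Dh_v$ acting
on the $B$ meson. At leading order $y_1=t^2\hat\tau_b$ and
$y_2=-\hat\tau_b$.

The decays of charged $B$ mesons receive in addition a colour-suppressed
amplitude, which Ref.~\cite{Neub} parametrized by two independent
quantities $\delta_8^{(D_1)}$ and $\delta_8^{(D_2^*)}$. Mantry has shown
that the two colour-suppressed amplitudes agree in magnitude and phase at
leading order in $\Lambda_{\rm QCD}/m_Q$ and $\alpha_s(m_Q)$
\cite{Mantry}. To that accuracy they cancel in $R$. We have nothing to
add on the corrections to this result, and so our predictions are
cleanest for neutral $B$ mesons.

\boldmath
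\section{Semileptonic decay amplitudes for $\bar B\to
D^{**}\ell^-\bar\nu$}
\unboldmath

In the heavy-quark limit, a hadron is the product of a heavy-quark spinor
and a state $|k,v\rangle$ of the light degrees of freedom, with energy
$\bar\Lambda_k$. The Isgur--Wise functions are the overlaps $\langle
k',v'|k,v\rangle$. For each $v$ these states form a complete set, and
different velocities are connected by a unitary representation of the
Lorentz group \cite{Falk,LOR}. This is the framework of the heavy-quark
sum rules. It holds up to radiative corrections, which we neglect apart
from using parameters defined with a cutoff of 1\,GeV.

Let $H(v)$ be the operator with eigenvalues $\bar\Lambda_k$, and let
$\Pi^\mu(v)$ represent $iD^\mu$ acting on $h_v$, so that $v\cdot\Pi=0$.
Translation invariance of the current states that
\begin{equation}
 \langle k',v'|\,\Pi^\mu(v)-\Pi^\mu(v')\,|k,v\rangle
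 =(\bar\Lambda_kv^\mu-\bar\Lambda_{k'}v'^\mu)\,\langle k',v'|k,v\rangle\,.
\label{transl}
\end{equation}
Hence $P^\mu=H(v)\,v^\mu-\Pi^\mu(v)$ is a four-vector independent of $v$,
and $H(v)=v\cdot P$. Related uses of momentum conservation can be found
in Ref.~\cite{Chow}. We now differentiate the ground-state equation
$(v\cdot P-\bar\Lambda)|0,v\rangle=0$ with respect to $v$. Writing
$\nabla^\mu$ for the derivative transverse to $v$, with the spin
transported without rotation, we get
\begin{equation}
 \Pi^\mu|0,v\rangle=(H-\bar\Lambda)\,\nabla^\mu|0,v\rangle
 =\Delta\,\nabla^\mu|0,v\rangle+|\chi^\mu\rangle\,,
\label{split}
\end{equation}
where $|\chi^\mu\rangle=(H-\bar\Lambda-\Delta)\nabla^\mu|0,v\rangle$. The
first term turns a subleading form factor into a derivative of the
leading one.

The norm of the second term is known. The vector $\nabla^\mu|0,v\rangle$
is a superposition of $\frac12^+$ and $\frac32^+$ states, with weights
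$W_k=3|\tau_{1/2}^{(k)}(1)|^2$ and $6|\tau_{3/2}^{(k)}(1)|^2$,
respectively, and excitation energies $\Delta_k$. The Bjorken, Voloshin
and kinetic sum rules read \cite{SR}
\begin{equation}
 \sum_kW_k=3\rho^2-\frac34\,,\qquad
 \sum_kW_k\Delta_k=\frac32\,\bar\Lambda\,,\qquad
 \sum_kW_k\Delta_k^2=\mu_\pi^2\,,
\label{SR}
\end{equation}
where $\rho^2$ is the slope of the elastic Isgur--Wise function. In the
rest frame, therefore,
\begin{equation}
 V\equiv\sum_{i=1}^3\langle\chi^i|\chi^i\rangle
 =\sum_kW_k(\Delta_k-\Delta)^2
 =\mu_\pi^2-3\Delta\bar\Lambda+3\Delta^2\Big(\rho^2-\frac14\Big)\,.
\end{equation}
Inclusive decays give $m_b=4.57$\,GeV and
$\mu_\pi^2=(0.454\pm0.043)$\,GeV$^2$ in the kinetic scheme \cite{FG},
which implies $\bar\Lambda\approx0.70$\,GeV. With $\Delta=0.40$\,GeV
\cite{BL} and $\rho^2=1.15\pm0.15$, a range typical of fits to $\bar B\to
D^{(*)}$ form factors \cite{BJD}, we find $V\approx0.05$\,GeV$^2$, with
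an error of about $0.1$\,GeV$^2$. The central value is a tenth of
$\mu_\pi^2$.

To translate (\ref{split}) into form factors we use the trace formalism.
The matrix element of $\bar h_{v'}\Gamma h_v$ is ${\rm Tr}\{\tau
v_\sigma\bar F_{v'}^\sigma\Gamma H_v\}$, where $F_{v'}^\sigma$ and $H_v$
are the spin wave functions. For $\bar h_{v'}\Gamma\,iD_\lambda h_v$, the
factor $\tau v_\sigma$ is replaced by a tensor of the form
\begin{equation}
 v_\sigma\,(s_1v_\lambda+s_2v'_\lambda+s_3\gamma_\lambda)
 +s_4\,g_{\sigma\lambda}\,,\qquad s_1+ws_2-s_3+s_4=0\,,
\label{tensor}
\end{equation}
with coefficients \cite{LLSW}
\begin{align}
 s_1&=\bar\Lambda\tau-\tau_1\,,&
 s_2&=-\bar\Lambda'\tau-\tau_2\,,\nonumber\\
 s_3&=-w\tau_1-\tau_2\,,&
 s_4&=(w\bar\Lambda'-\bar\Lambda)\tau-(w-1)(\tau_1-\tau_2)\,.
\label{sfull}
\end{align}
The derivative $\nabla_\lambda$ acts on $\tau$, on $v_\sigma$, and on the
light spinor in $H_v$. On the last it gives a factor
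$-\frac12(\gamma_\lambda+v_\lambda)$, as follows from varying the
projector $\frac12(1-\slashed v)$. Thus $\nabla_\lambda$ also produces a
tensor of the form (\ref{tensor}), with
\begin{equation}
 (s_1,s_2,s_3,s_4)_\nabla
 =\Big(-w\tau'-\tfrac32\tau,\;\;\tau',\;\;-\tfrac12\tau,\;\;\tau\Big)\,.
\label{snabla}
\end{equation}
The remainder $|\chi^\mu\rangle$ corresponds to (\ref{sfull}) minus
$\Delta$ times (\ref{snabla}).

We quantize spins along the recoil direction, with $w=\cosh\theta$, and
give the initial light state the projection $\frac12$. Any tensor
(\ref{tensor}) then describes three amplitudes $A_m$. Each belongs to one
spherical component of the index $\lambda$, and $m$ is the final spin
projection. To obtain them, expand the spin-$\frac32$ wave function in a
polarization vector and a spinor. The longitudinal polarization vector
contracted with $v_\sigma$ gives $\sinh\theta$, the spinor overlap is
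$\cosh\frac\theta2$, and a transverse $\gamma$ matrix gives
$\sqrt2\sinh\frac\theta2$. Up to phases,
\begin{align}
 A_{1/2}&=\sqrt{\frac{w+1}{3}}\,(ws_1+s_2-s_3)\,,\qquad
 A_{3/2}=\sqrt{\frac{w+1}{2}}\;s_4\,,\nonumber\\
 A_{-1/2}&=\sqrt{\frac{w+1}{6}}\,\big[2(w-1)s_3+s_4\big]\,.
\label{hel}
\end{align}
For the remainder, the three combinations of the $s_i$ in $A_{1/2}$,
$A_{-1/2}$ and $A_{3/2}$ are $(w-1)d_0$, $(w-1)d_1$ and $-(w-1)d_2$,
where
\begin{gather}
 d_0=\Delta\big[(w+1)\tau'+\nu\tau\big]\,,\qquad
 \nu=\frac{\bar\Lambda}{\Delta}+\frac32\,,\nonumber\\
 d_1=\tau_b-(\bar\Lambda-\Delta)\,\tau\,,\qquad
 d_2=\tau_1-\tau_2-\bar\Lambda'\tau\,.
\end{gather}
These amplitudes are overlaps of the components of $|\chi^\mu\rangle$
with normalized states, so $\sum_m|A_m|^2\le V$. For all $w$, therefore,
\begin{equation}
 \frac{(w-1)^2(w+1)}{6}\,\Big(2d_0^2+d_1^2+3d_2^2\Big)\le V\,.
\label{main}
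\end{equation}
In the limit $V\to0$ all three $d_i$ vanish, and we obtain
\begin{gather}
 \tau(w)=\tau(1)\bigg(\frac{2}{w+1}\bigg)^{\nu}\,,\qquad
 \hat\tau_b=\bar\Lambda-\Delta\,,\nonumber\\
 \hat\tau_1=\frac{\nu\Delta}{w+1}\,,\qquad
 \hat\tau_2=\hat\tau_1-\bar\Lambda'\,.
\label{closed}
\end{gather}
For $\bar\Lambda=\Delta$ one has $\tau_b=0$, as required in the BPS
limit. With our parameters the slope at zero recoil is $\nu/2=1.6$. The
same functional form, with slope 1.5, was used to fit the results of a
covariant quark model \cite{More}.

An independent check comes from the perturbative terms of the QCD sum
rules in Ref.~\cite{HLD}. At each value of the dispersive variable
$\omega_+$ they give $\tau\propto(w+1)^{-3}$ and
\begin{equation}
 |\hat\tau_1|=\frac{3\,\omega_+}{4(w+1)}\,,\qquad
 |\hat\tau_2|=\frac{(5w-1)\,\omega_+}{8(w+1)}\,.
\end{equation}
This is precisely (\ref{closed}) with $\bar\Lambda=\frac38\omega_+$ and
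$\bar\Lambda'=\frac58\omega_+$. The common sign of $\tau_{1,2}$ quoted in
that paper is opposite to ours, which is fixed by (\ref{transl}).

For $V=0$ the chromomagnetic corrections are determined as well. In the
rest frame the boost generators $N_j$ satisfy $i[N_j,H]=P_j$,
$i[N_j,P_k]=\delta_{jk}H$ and $[N_j,N_k]=-i\epsilon_{jkl}J_l$. Relation
(\ref{split}) becomes $P_j|0\rangle=-i\Delta N_j|0\rangle$. It follows
that $[H,P_j]|0\rangle=-i\Delta^2N_j|0\rangle$, and that
\begin{equation}
 [P_j,P_k]\,|0\rangle=-i\Delta\,(N_kP_j-N_jP_k)|0\rangle
 =\Delta^2\,[N_j,N_k]\,|0\rangle\,.
\end{equation}
The operators $[H,P_j]+i\Delta^2N_j$ and $[P_j,P_k]-\Delta^2[N_j,N_k]$
are the components of a Lorentz tensor. Since they annihilate the ground
state, they annihilate all boosted ground states. The space spanned by
these states is invariant under $P^\mu$, by (\ref{split}), and only this
space contributes to the form factors. On it, $P^\mu$ and the Lorentz
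generators close into an SO(3,2) algebra, of the kind once postulated as
a dynamical symmetry of hadrons \cite{BK}. The chromomagnetic operator
reduces to
\begin{equation}
 \frac i2\,\epsilon_{jkl}\,\sigma_l\,[P_j,P_k]
 =\Delta^2\,\vec\sigma\cdot\vec J\,,
\label{mag}
\end{equation}
where $\vec\sigma$ acts on the heavy-quark spin. This operator does not
mix different doublets, and so $\eta_1=\eta_2=\eta_3=0$. At a common
value of $w$, the $1/m_Q$ terms in (\ref{K}) then combine into
\begin{equation}
 (K_1-K_2)\big|_{1/m_Q}=\frac{\Delta}{m_c}\,\frac{2-w}{\sqrt{w^2-1}}\,.
\label{Kdiff}
\end{equation}
Both $m_b$ and the scheme-dependent parameter $\bar\Lambda$ have dropped
out.

The limit $V=0$ is an idealization. It describes the ground state well,
giving $\rho^2=1.13$, $\mu_\pi^2=0.42$\,GeV$^2$ and
$\mu_G^2=\frac32\Delta^2=0.24$\,GeV$^2$. However, it yields
$\tau(1)=\rho=1.06$, above the static lattice value $0.91\pm0.04$
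\cite{latt}. Moreover, (\ref{mag}) makes the $D_2^*$--$D_1$ splitting
twice the $D^*$--$D$ splitting, whereas the observed ratio is 0.3. We
therefore use the limit only for ratios of rates, and we do not regard
the vanishing of the $\eta_i$ as established for real mesons. In the next
section we bound $\tau_b$ without taking the limit.

With (\ref{closed}), the tree-level semileptonic rates of
Ref.~\cite{LLSW} become
\begin{align}
 \frac{{\rm d}\Gamma_{D_1}}{{\rm d}w}
 &=\frac83\,\Gamma_0r^3\sqrt{w^2-1}\;\tau^2\,\Big\{(w+1)^2\ell_1^2
 \nonumber\\
 &\qquad+\tfrac12\,\hat q^2\big[(w+1)^2(p_1-2)^2+(w^2-1)p_1^2\big]
 \Big\}\,,\nonumber\\
 \frac{{\rm d}\Gamma_{D_2^*}}{{\rm d}w}
 &=\frac83\,\Gamma_0r^3(w^2-1)^{3/2}\,\tau^2\,\Big\{\ell_2^2
 +\tfrac32\,\hat q^2\big[p_2^2+(w^2-1)(1+\kappa)^2\big]\Big\}\,,
\end{align}
where $\hat q^2=1-2rw+r^2$,
$\kappa=\varepsilon_c\bar\Lambda'+\varepsilon_b\hat\tau_b$, and
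\begin{align}
 \ell_1&=(1+r)(w-1)+(1-r)\big[(w+1)\varepsilon_c\Delta
 +(w-1)(\varepsilon_c-\varepsilon_b)\hat\tau_b\big]\,,\nonumber\\
 \ell_2&=(1-r)(w+1)+(1+r)(w-1)\big[\varepsilon_c(\bar\Lambda'
 +\bar\Lambda)-(\varepsilon_c+\varepsilon_b)\hat\tau_b\big]\,,\nonumber\\
 p_2&=w+1+(w-1)\kappa\,,\qquad p_1=p_2+4\varepsilon_c\Delta\,.
\end{align}
We take $m_c=1.15$\,GeV, as appropriate for the kinetic scheme, and
$r=0.4585$ and $0.4663$ for $D_1$ and $D_2^*$. In units of
$\Gamma_0\tau^2(1)$, the total and endpoint rates are
\begin{align}
 \Gamma_{D_1}&\approx0.0406\,,&
 {\rm d}\Gamma_{D_1}/{\rm d}w\big|_{w_0}&\approx0.224\,,\nonumber\\
 \Gamma_{D_2^*}&\approx0.0255\,,&
 {\rm d}\Gamma_{D_2^*}/{\rm d}w\big|_{w_0}&\approx0.144\,.
\label{numsl}
\end{align}

\section{Bound on the correction at maximum recoil}

Inequality (\ref{main}) allows the whole remainder to be carried by one
final state. For $\tau_b$ this is far too generous. We repeat the
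decomposition (\ref{split}) with an arbitrary energy $\Delta_0$ in place
of $\Delta$, and contract the remainder with the heavy-quark spin, as is
done in $i\slashed Dh_v$. Acting on the spinless $B$ meson,
$\vec\sigma\cdot\vec\chi$ selects a light state $|S\rangle$ with
$j^P=\frac12^+$. Its squared norm is
\begin{equation}
 V_b(\Delta_0)=9\sum_k(\Delta_k-\Delta_0)^2\,|\tau_{1/2}^{(k)}(1)|^2\,,
 \qquad V_b(0)=\mu_\pi^2-\mu_G^2\,,
\end{equation}
where the second equation is a known sum rule \cite{SR,BPS}. The overlap
of $|S\rangle$ with the moving $\frac32^+$ state $|n\rangle$ is
\begin{equation}
 A_{1/2}+\sqrt2\,A_{-1/2}
 =(w-1)\sqrt{\frac{w+1}{3}}\;(s_1-s_2+2s_3)\,.
\end{equation}
The last bracket equals $\tau_b$ for the tensor (\ref{sfull}), and
$-(w+1)\tau'-\frac52\tau$ for (\ref{snabla}).

The states $|n\rangle$ and $|S\rangle$ have equal parity. Their overlap
therefore involves only the even part $\cos\theta N_z$ of the boost. A
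state of spin $\frac12$ has components only in the principal-series
representations $(j_0,\lambda)$ with $j_0=\frac12$ and $\lambda$ real,
each of which contains every half-integer spin once \cite{LOR,Ruhl}. Let
$\mu(\lambda)$ be the probability distribution of $|n\rangle$ over these
representations; its total weight is at most 1. The Schwarz inequality
gives
\begin{equation}
 (w-1)\sqrt{\frac{w+1}{3}}\;\Big|\,\tau_b+\Delta_0\big[(w+1)\tau'
 +\tfrac52\tau\big]\Big|\le G\,\sqrt{V_b(\Delta_0)}\,,
\label{bound}
\end{equation}
where $G^2=\int{\rm d}\mu(\lambda)\,g_\lambda^2$, and
$g_\lambda=\langle\frac32|\cos\theta N_z|\frac12\rangle$ is the matrix
element between spins $\frac12$ and $\frac32$ with projection $\frac12$.

The function $g_\lambda$ is elementary. Standard formulae for these
representations \cite{Ruhl} give
\begin{gather}
 N_z|\tfrac12\rangle=\frac\lambda3\,|\tfrac12\rangle
 +\frac13\sqrt{2\lambda^2+\tfrac92}\;|\tfrac32\rangle\,,\nonumber\\
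 \langle\tfrac12|e^{i\theta N_z}|\tfrac12\rangle
 =\frac{1}{\sinh^2\theta}\int_{-\theta}^{\theta}\!{\rm d}y\,
 \sinh\frac{\theta+y}{2}\;e^{i\lambda y}
 \equiv\alpha_\lambda+i\beta_\lambda\,,
\label{rep}
\end{gather}
with
\begin{equation}
 \alpha_\lambda=\frac{2\,(t\cos\lambda\theta+2\lambda\sin\lambda\theta)}
 {(4\lambda^2+1)\sinh\theta}\,,\qquad
 \beta_\lambda=\frac{2\,(t^{-1}\sin\lambda\theta
 -2\lambda\cos\lambda\theta)}{(4\lambda^2+1)\sinh\theta}\,.
\end{equation}
Differentiation yields ${\rm d}\beta_\lambda/{\rm
d}\theta=\lambda\alpha_\lambda-\beta_\lambda/t$. The same derivative
equals $\langle\frac12|N_z\cos\theta N_z|\frac12\rangle$, so that by
(\ref{rep})
\begin{equation}
 g_\lambda=\frac{2\lambda\alpha_\lambda-3\beta_\lambda/t}
 {\sqrt{2\lambda^2+9/2}}\,.
\end{equation}
Maximum recoil corresponds to $\theta=0.78$ for $D_1$ and $\theta=0.76$
for $D_2^*$. At these values
\begin{equation}
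 |g_\lambda|\le0.40\,,\qquad
 g_\lambda^2\le0.0104\,\Big(\lambda^2+\frac53\Big)\,.
\label{gmax}
\end{equation}
The two limits are approached near $\lambda=4.2$ and $\lambda=3.1$,
respectively, and at large $\lambda$ the function falls like $1/\lambda$.
The first limit gives $G\le0.40$ with no further input.

One can do better, because $|n\rangle$ cannot be concentrated at large
$\lambda$. Take it to have spin projection $\frac32$. The expectation
value of $[N_z,[H,N_z]]=H$ gives a sum rule of Voloshin's type,
\begin{equation}
 \sum_k(\bar\Lambda_k-\bar\Lambda')\,|\langle k|N_z|n\rangle|^2
 =\frac{\bar\Lambda'}{2}\,.
\end{equation}
Only negative-parity states with $j\ge\frac32$ contribute. The lightest
such resonances are the d-wave mesons near 2.75\,GeV, about 0.3\,GeV
above the doublet. If the nonresonant continuum below them is neglected,
as is appropriate for large $N_c$, all terms have
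$\bar\Lambda_k-\bar\Lambda'\ge\Delta'$, and we take $\Delta'=0.27$\,GeV.
Then $\langle N_z^2\rangle\le\bar\Lambda'/2\Delta'$.

On the other hand, spin $\frac32$ occurs only for $j_0=\frac12$ and
$\frac32$. For $j=m=\frac32$, the matrix elements of the generators
\cite{Ruhl} give
\begin{equation}
 \langle N_z^2\rangle_{j_0,\lambda}=\frac{4}{25}\,j_0^2\lambda^2
 +\frac{2}{75}\Big(\frac{25}{4}-j_0^2\Big)\Big(\frac{25}{4}
 +\lambda^2\Big)\,.
\end{equation}
This equals $1+\lambda^2/5$ for $j_0=\frac12$ and is at least $\frac23$
for $j_0=\frac32$. Hence $\langle N_z^2\rangle\ge\frac23+\frac15\int{\rm
d}\mu\,(\lambda^2+\frac53)$, and the second limit in (\ref{gmax}) implies
\begin{equation}
 G^2\le0.052\,\bigg(\frac{\bar\Lambda'}{2\Delta'}-\frac23\bigg)\,,\qquad
 G\le0.27\,.
\label{G}
\end{equation}

\section{Implications and conclusions}

We begin with the hadronic ratio. Without chromomagnetic terms, and with
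$\hat\tau_b$ in GeV, relations (\ref{Bj}), (\ref{endpoint}) and (\ref{K})
give
\begin{equation}
 R=0.956\,\bigg(\frac{1.185-0.198\,\hat\tau_b}
 {1.418+0.121\,\hat\tau_b}\bigg)^2\,.
\label{Rnum}
\end{equation}
The prefactor accounts for phase space and for the slightly different
values of $w_0$. We neglect the variation of $\hat\tau_b$ between these
two points. For $V=0$ we have $\hat\tau_b=0.30$\,GeV and $R=0.57$. The
parameters $m_c=1.4$\,GeV, $m_b=4.8$\,GeV and $\bar\Lambda=0.4$\,GeV of
Ref.~\cite{LLSW} give $R=0.59$. Replacing the $1/m_c$ terms by their
unexpanded form (\ref{Kexact}), with leading-order $y_J$, gives $R=0.66$.
These differences are of higher order, and we summarize them as
\begin{equation}
 R\approx0.6\,.
\end{equation}

For $V\ne0$ we use (\ref{bound}) and (\ref{G}), with
$\mu_\pi^2-\mu_G^2=0.17$\,GeV$^2$ \cite{FG}. The choice $\Delta_0=0$
requires no information on the $\frac12^+$ states or on $\tau'$, and
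gives
\begin{equation}
 |\tau_b(w_0)|\le0.42\,{\rm GeV}\,.
\end{equation}
Without the d-wave gap the limit would be 0.62\,GeV. If no $\frac12^+$
state lies below $\Delta_0=0.36$\,GeV, the position of the broad doublet
\cite{BL}, then
\begin{equation}
 V_b(\Delta_0)\le\mu_\pi^2-\mu_G^2-9\Delta_0^2\,|\tau_{1/2}(1)|^2
 \approx0.07\,{\rm GeV}^2\,,
\end{equation}
where we have used the lattice result $\tau_{1/2}(1)=0.296$ \cite{latt}.
In this case $\tau_b(w_0)$ lies within 0.26\,GeV of the derivative term
in (\ref{bound}), which we evaluate with the shape (\ref{closed}).

To convert these limits into $\hat\tau_b$ we need $\tau(w_0)$. The static
lattice result, extrapolated with (\ref{closed}), gives $\tau(w_0)=0.57$.
This is the quantity that enters at first order in $1/m_Q$. Normalizing
(\ref{numsl}) to the semileptonic data gives the smaller value 0.38. The
resulting ranges are
\begin{center}
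\begin{tabular}{cccc}
\hline
$\Delta_0$ [GeV] & $\tau(w_0)$ & $\hat\tau_b$ [GeV] & $R$\\
\hline
0.36 & 0.57 & $-0.19$ to $0.73$ & 0.46 to 0.73\\
0.36 & 0.38 & $-0.42$ to $0.96$ & 0.40 to 0.82\\
0    & 0.57 & $-0.73$ to $0.73$ & 0.46 to 0.96\\
0    & 0.38 & $-1.09$ to $1.09$ & 0.37 to 1.13\\
\hline
\end{tabular}
\end{center}
They do not include the errors of the inputs. Raising
$\mu_\pi^2-\mu_G^2$ by one standard deviation widens the first range to
$0.41<R<0.81$. In all cases $R=0.35$, which requires
$\hat\tau_b\approx1.2$\,GeV, is outside the allowed interval, although
only marginally so in the last.

Both measured values of $R$ quoted in the introduction agree with our
result. For the charged mode, (\ref{dat1}) implies ${\rm B}(B^-\to
D_1^0\pi^-)\approx1.6\times10^{-3}$ once three-body $D_1$ decays are
included. With $R=0.57$ we then obtain
\begin{equation}
 {\rm B}(B^-\to D_2^{*0}\pi^-)\approx9\times10^{-4}\,,
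\end{equation}
to be compared with the measured value $(7.8\pm1.5)\times10^{-4}$.

The main gap in this analysis is that we have no bound on the
chromomagnetic corrections for $V\ne0$. To lower $R$ to 0.35, they would
have to change $K_1-K_2$ by about 0.3, more than the entire current
correction (\ref{Kdiff}). To the extent that they merely rescale the form
factors of each meson, they cancel in the ratio of its hadronic and
semileptonic widths. From (\ref{Bj}) and (\ref{numsl}), with
$f_\pi=130$\,MeV, we predict
\begin{equation}
 \frac{\Gamma(\bar B^0\to D^{**+}\pi^-)}
 {\Gamma(\bar B\to D^{**}\ell^-\bar\nu)}\approx0.21\,|a_1|^2
\end{equation}
for both mesons. Thus $R$ should equal the corresponding semileptonic
ratio, which at tree level is 0.63.

The data (\ref{dat2}) give $0.21\pm0.06$ for $D_2^*$, but only
$0.12\pm0.03$ for $D_1$, and their semileptonic ratio $0.45\pm0.07$ is
also low. The fit of Ref.~\cite{BL} accommodates these numbers with the
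central value $\hat\tau_1-\hat\tau_2=-3.4$\,GeV. By (\ref{main}),
evaluated at $w_0$, this requires $V>0.2$\,GeV$^2$, which inclusive
decays disfavour. Current corrections are therefore an unlikely
explanation, and better measurements of the $D_1$ modes would be valuable.

In conclusion, the heavy-quark sum rules determine the $1/m_Q$ current
corrections to $\bar B\to D^{**}$ transitions in closed form, up to
bounded remainders. At maximum recoil these corrections enhance the
$D_2^*$ amplitude as well as the $D_1$ amplitude. This raises the
predicted ratio of the hadronic rates from 0.35 to about 0.6.

\begin{thebibliography}{99}

\bibitem{Belle}
Belle Collaboration (K. Abe et al.), Phys.\ Rev.\ D {\bf 69}, 112002
(2004) [hep-ex/0307021].

\bibitem{BL}
F.U. Bernlochner and Z. Ligeti, Phys.\ Rev.\ D {\bf 95}, 014022 (2017)
[arXiv:1606.09300]; see also F.U. Bernlochner, Z. Ligeti and D.J.
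Robinson, Phys.\ Rev.\ D {\bf 97}, 075011 (2018) [arXiv:1711.03110].

\bibitem{Neub}
M. Neubert, Phys.\ Lett.\ B {\bf 418}, 173 (1998) [hep-ph/9709327].

\bibitem{LLSW}
A.K. Leibovich, Z. Ligeti, I.W. Stewart and M.B. Wise, Phys.\ Rev.\ D
{\bf 57}, 308 (1998) [hep-ph/9705467].

\bibitem{HLD}
M.-Q. Huang, C.-Z. Li and Y.-B. Dai, hep-ph/9909307, Eqs.~(18), (19),
(30) and (31).

\bibitem{LCSR}
P. Colangelo, F. De Fazio, C. la Torre and G. Roselli, arXiv:2604.26406;\\
J.-W. Zhang and Y.-K. Huang, arXiv:2607.09573.

\bibitem{LLSA}
J. Heinonen and T. Mannel, Nucl.\ Phys.\ B {\bf 889}, 46 (2014).

\bibitem{BPS}
N. Uraltsev, Phys.\ Lett.\ B {\bf 585}, 253 (2004);\\
F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0604059.

\bibitem{Bj89}
J.D. Bjorken, Nucl.\ Phys.\ B (Proc.\ Suppl.) {\bf 11}, 325 (1989).

\bibitem{BBNS}
M. Beneke, G. Buchalla, M. Neubert and C.T. Sachrajda, Nucl.\ Phys.\ B
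{\bf 591}, 313 (2000);\\
C.W. Bauer, D. Pirjol and I.W. Stewart, Phys.\ Rev.\ Lett.\ {\bf 87},
201806 (2001).

\bibitem{Mantry}
S. Mantry, Phys.\ Rev.\ D {\bf 70}, 114006 (2004) [hep-ph/0405290].

\bibitem{Falk}
A.F. Falk, Nucl.\ Phys.\ B {\bf 378}, 79 (1992).

\bibitem{LOR}
A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.

\bibitem{Chow}
C.-K. Chow and D. Pirjol, hep-ph/9508412. For the elastic subleading
functions see F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal,
hep-ph/0407176.

\bibitem{SR}
N. Isgur and M.B. Wise, Phys.\ Rev.\ D {\bf 43}, 819 (1991);\\
M.B. Voloshin, Phys.\ Rev.\ D {\bf 46}, 3062 (1992);\\
I.I. Bigi, M.A. Shifman, N.G. Uraltsev and A.I. Vainshtein, Phys.\ Rev.\
D {\bf 52}, 196 (1995);\\
N. Uraltsev, Phys.\ Lett.\ B {\bf 501}, 86 (2001).

\bibitem{FG}
G. Finauri and P. Gambino, arXiv:2310.20324.

\bibitem{BJD}
M. Bordone, M. Jung and D. van Dyk, arXiv:1908.09398.

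\bibitem{More}
V. Mor\'enas, A. Le Yaouanc, L. Oliver, O. P\`ene and J.-C. Raynal,
Phys.\ Rev.\ D {\bf 56}, 5668 (1997).

\bibitem{BK}
A.O. Barut and H. Kleinert, Phys.\ Rev.\ {\bf 156}, 1546 (1967).

\bibitem{latt}
B. Blossier, M. Wagner and O. P\`ene, arXiv:0903.2298.

\bibitem{Ruhl}
M.A. Naimark, {\em Linear Representations of the Lorentz Group}
(Pergamon, Oxford, 1964);\\
W. R\"uhl, {\em The Lorentz Group and Harmonic Analysis} (Benjamin, New
York, 1970).

\end{thebibliography}
\end{document}
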